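\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\mrc}{mrc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Configurations of 11 or more points]{Configurations of 11 or more points and their incidence varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
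Up to birational equivalence and rational factors, the components of incidence varieties of at most $10$ points in the plane are known to be points, genus $1$ curves, or K3 surfaces. We extend this classification to $11$ points. The only new types are curves of genus at most $4$ and threefolds attached to $11_3$-configurations, each of which is Calabi--Yau or uniruled. The bound on the genus is sharp. For every $n\geq 10$, we also show that the maximal rationally connected quotient of a component on $n$ points has dimension at most $n-8$, and that a Calabi--Yau variety attains this bound.
\end{abstract}
\maketitle

\section{Introduction}

\begin{defn}
Let $L$ be a collection of subsets of $\{1,\ldots,n\}$. The \emph{incidence variety} $\mc I(n,L)\subseteq(\PP^2)^n$ consists of the tuples $(p_1,\ldots,p_n)$ for which $\{p_i:i\in\ell\}$ lies on a line for each $\ell\in L$. An \emph{$n$-point component} is an irreducible component of some $\mc I(n,L)$.
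\end{defn}

We work over $\C$. The components are defined over $\bar\Q$, and their classification is the same over either field. The classical examples come from \emph{$n_3$-configurations}: here $L$ consists of $n$ triples, every point is in three of them, and no two triples share two points.

Our starting point is a theorem of Isham, Kaplan, Kimport, Lawrence, Peilen, and Weinreich. It rests on a computer census and on Sink's analysis of the $10_3$-configurations \cite{Sink}.

\begin{thm}[{\cite[Theorem 1.3]{IKKLPW}}]\label{thm_ten}
For $n\leq10$, every $n$-point component is birational to a projective space, to a genus $1$ curve $\times\PGL_3$, or to a K3 surface $\times\PGL_3$.
\end{thm}

A similar census for $11$ points would involve $16234$ cases. It is raised in \cite[Question 4.1]{IKKLPW}, along with the problem of finding how many points are needed to produce a variety of general type. We treat $11$ points by studying differential forms, with no enumeration.

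\begin{defn}
A \emph{Calabi--Yau variety} is a normal projective variety $Y$ with canonical singularities, with $K_Y\sim0$, and with $H^i(Y,\mc O_Y)=0$ for $0<i<\dim Y$.
\end{defn}

\begin{thm}\label{thm_eleven}
For $n\leq11$, every $n$-point component is birational to one of the following:
\begin{enumerate}
\item a projective space $\PP^N$;
\item $C\times\PP^N$, where $C$ is a curve of genus $g$ with $1\leq g\leq4$;
\item a K3 surface $\times\,\PP^N$;
\item $Y\times\PGL_3$, where $Y$ is a threefold that is Calabi--Yau or uniruled, and that dominates no variety of positive Kodaira dimension.
\end{enumerate}
A component not of type (1)--(3) is a component of the incidence variety of an $11_3$-configuration. Curves of genus $4$ and Calabi--Yau threefolds both occur for $n=11$.
\end{thm}

Thus positive-dimensional realization spaces of general type first appear with $11$ points, and at that stage they are all curves. The theorem leaves one matter open. There are $31$ configurations of type $11_3$ \cite{Gru}; we do not determine which of them give uniruled threefolds, nor whether those threefolds are rational.

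By Mn\"ev--Sturmfels universality (see \cite[Section 1]{IKKLPW}), no fixed list of types can cover all $n$. One can still ask how large the essential part of an $n$-point component can be. Let $\mrc(Z)$ be the dimension of the maximal rationally connected (MRC) quotient of $Z$. If $Z$ is birational to $Y\times\PP^N$ with $Y$ not uniruled, then $\mrc(Z)=\dim Y$. The maximum is $2$ for $10$ points and $3$ for $11$ points, and the pattern continues.

\begin{thm}\label{thm_all}
Let $n\geq10$. Every $n$-point component $Z$ satisfies
\[\mrc(Z)\leq n-8.\]
Moreover, the incidence variety of some $n_3$-configuration has a component birational to $Y\times\PGL_3$, where $Y$ is a Calabi--Yau variety of dimension $n-8$.
\end{thm}

Sink observed that the adjunction formula predicts Calabi--Yau geometry for $n_3$-configurations, and confirmed the prediction for four configurations with $n=10$ \cite{Sink}. His observation underlies much of this paper, and Theorem \ref{thm_all} realizes the prediction in every higher dimension. For $11$ points, earlier work concerns smoothness \cite{CL} and irreducibility \cite{CohenLiu}. Explicit curves of higher genus on more points were found by Borisov and Roulleau, who realize the modular curves $X_1(n)$ \cite{BR}.

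The proof of Theorem \ref{thm_eleven} quotes two computer-assisted results: Theorem \ref{thm_ten} and the smoothness theorem of Corey and Luber \cite{CL}. It needs no further machine computation. The proof of Theorem \ref{thm_all} uses neither result.

\subsection{Proof outline}
Suppose that a component does not reduce to fewer points and is cut out transversally, at a general point, by $n+e$ collinear triples. Its canonical forms are governed by the points that lie in more than three triples, and there are at most $3e$ such points. If $e\leq1$, a projective transformation fixes all of them, and the anticanonical class is effective. If $n=11$ and $e=2$, we obtain a curve. We express its holomorphic forms as residues of classical invariants of at most six points, and this bounds the genus.

The upper bound in Theorem \ref{thm_all} comes from a study of the linear dependencies among the incidence equations. For the examples, we join small configurations into a chain and show that an explicit top-degree form is square-integrable.

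\subsection{Road map}
Section \ref{sec_red} reduces the problem to primitive components. Section \ref{sec_census} classifies these for $11$ points, and Section \ref{sec_all} proves Theorem \ref{thm_all}. Section \ref{sec_q} lists open questions. The appendix proves three general lemmas on differential forms.

\section{Reduction to primitive components}\label{sec_red}

Write $G=\PGL_3$. For a triple $\tau=\{i,j,k\}$, the \emph{bracket} $[\tau]$ is the determinant of $p_i,p_j,p_k$. For a set $T$ of triples, $\mc I(T)\subseteq(\PP^2)^n$ is the scheme defined by their brackets. Every incidence variety is the support of such a scheme. Given a component $Z$, we let $z=(p_1,\ldots,p_n)$ denote a general member of $Z$. Words such as ``collinear'' and ``the line spanned by $\tau$'' refer to $z$.

\begin{defn}
An $n$-point component $Z$ is \emph{primitive} if the points $p_i$ are distinct and the following holds: whenever $Z$ is a component of $\mc I(T)$, the triples of $T$ containing any given point span at least three distinct lines.
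\end{defn}

The next lemma is a form of Glynn's reduction \cite{Glynn}; compare \cite[Lemma 2.7]{IKKLPW}.

\begin{lemma}\label{lem_glynn}
If $n\geq2$, an $n$-point component $Z$ that is not primitive is birational to $Z'\times\PP^a$, where $Z'$ is an $(n-1)$-point component and $0\leq a\leq2$. We may take $a=0$ if the points are distinct and $Z$ is a component of some $\mc I(T)$ in which the triples through some point span exactly two lines.
\end{lemma}

\begin{proof}
If $p_i=p_j$ on $Z\subseteq\mc I(n,L)$, then $Z$ is a component of $\mc I(n,L)\cap\{p_i=p_j\}$, which is an incidence variety on $n-1$ points.

Otherwise $Z$ is a component of some $\mc I(T)$ in which the triples through a point $i$ span $2-a$ lines, with $a\geq0$. Merge the triples of $T$ that span the same line, obtaining a collection $L$. Since $Z\subseteq\mc I(n,L)\subseteq\mc I(T)$, the variety $Z$ is a component of $\mc I(n,L)$. Delete $i$ to obtain $L'$. The projection $\mc I(n,L)\to\mc I(n-1,L')$ is a Zariski locally trivial $\PP^a$-bundle over the open set where the points are distinct and the $2-a$ lines are distinct. This set contains the image of $z$, and the lemma follows.
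\end{proof}

Let $Z$ be primitive. Two triples through one point that span distinct lines provide a \emph{frame}, that is, four points with no three collinear. Fixing a frame shows that $Z$ is birational to $Y\times G$. We call $Y$ the \emph{moduli variety} of $Z$. It is well defined up to birational equivalence, since $\C(Y)=\C(Z)^G$.

\subsection{Bases}

\begin{defn}
A \emph{basis} of $Z$ is a set $T$ of $\codim Z$ triples whose brackets vanish on $Z$ and have linearly independent differentials at $z$.
\end{defn}

If $T$ is a basis, then $\mc I(T)$ coincides with $Z$ near $z$, and every subset of $T$ defines a scheme that is smooth at $z$.

\begin{thm}[{Corey--Luber \cite[Theorem 1.1]{CL}}]\label{thm_cl}
The realization scheme over $\C$ of a realizable rank $3$ matroid on at most $11$ elements is smooth.
\end{thm}

Apply this to the matroid of $z$. It shows that the scheme defined by all brackets vanishing at $z$ is smooth at $z$. So \emph{every primitive component on at most $11$ points has a basis}.

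Let $Z$ be a primitive $n$-point component with a basis $T$, and let $d_i\geq3$ be the number of triples of $T$ containing $i$. Define the \emph{excess} $e$ by $\#T=n+e$. Then
\begin{equation}\label{eq_excess}
\sum_i(d_i-3)=3e,\qquad \dim Y=n-8-e.
\end{equation}
In particular $e\geq0$. With Lemma \ref{lem_glynn}, this shows that all components on at most $8$ points are rational.

We call a point \emph{light} if $d_i=3$ and \emph{heavy} otherwise. The three triples through a light point span distinct lines, so no two of them have a second point in common. If $e=0$, then all points are light, and $T$ is an $n_3$-configuration.

\subsection{Differential forms}
The following three lemmas combine standard facts and are proved in the appendix. We write $\kappa$ for the Kodaira dimension and $q$ for the irregularity of a smooth projective model.

\begin{lemma}\label{lem_cubic}
Let $X\subseteq(\PP^2)^m$ be a scheme defined by multihomogeneous equations whose degrees in each factor add up to at most $3$. Let $Y$ be an irreducible component along which $X$ is generically reduced. Then either $Y$ is uniruled, or its normalization has canonical singularities and trivial canonical class. In particular, $\kappa(Y)\leq0$.
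\end{lemma}

\begin{lemma}\label{lem_double}
Let $Y$ be projective, with canonical singularities and $K_Y\sim0$. If $Y\times\PP^N$ is birational to a double cover of a rational variety for some $N\geq 0$, then $Y$ is Calabi--Yau.
\end{lemma}

\begin{lemma}\label{lem_residue}
Let $V$ be smooth and projective of dimension $c+1$, and let $D=D_1+\dots+D_c$ be a simple normal crossing divisor with smooth irreducible $D_i$. Let $C$ be a component of $\bigcap_iD_i$, and let $S_i$ be the component of $\bigcap_{j\neq i}D_j$ containing $C$. Then the image of the iterated residue map $H^0(V,K_V+D)\to H^0(C,K_C)$ has codimension at most $\sum_iq(S_i)$.
\end{lemma}

\begin{prop}\label{prop_trivial}
Let $Z$ be a primitive component, on any number of points, with a basis of excess $e\leq1$.
\begin{enumerate}
\item Some set $F$ of at most five points contains a frame and all heavy points.
\item The moduli variety $Y$ is uniruled, or is birational to a projective variety with canonical singularities and trivial canonical class.
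\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq_excess} we may assume that the heavy points are among $1,2,3$. By primitivity, some triple of the basis $T$, say $\{1,4,5\}$, spans a line missing $p_2$ and $p_3$. If $p_1,p_2,p_3$ are not collinear, then one of $p_4,p_5$ completes them to a frame, which we take as $F$. Otherwise $p_2,p_3,p_4,p_5$ form a frame that determines $p_1$, and we take $F=\{1,\ldots,5\}$.

In both cases, $G$ acts simply transitively on the positions taken by $F$ near $z$. So $Y$ is birational to a generically reduced component of the scheme obtained from $\mc I(T)$ by fixing $F$. The remaining points are light, and Lemma \ref{lem_cubic} applies.
\end{proof}

\section{Census}\label{sec_census}

Let $Z$ be a primitive $11$-point component, with basis $T$ and moduli variety $Y$. By \eqref{eq_excess}, we have $\dim Y=3-e$. We proceed by dimension.

\subsection{Dimension 3 and dimension 2 components}
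Here $e\leq1$. A \emph{cycle} is a cycle in the bipartite graph that joins each light point to the triples containing it. A cycle involves at least three triples, and three consecutive points of a cycle are never collinear.

\begin{lemma}\label{lem_forest}
There is a set $F'$ of at most four points, not consisting of four collinear points, such that $F'$ contains all heavy points and the triples disjoint from $F'$ contain no cycle.
\end{lemma}

\begin{proof}
We first find a set containing the heavy points that either has two elements and misses at most five triples, or has three elements and misses at most four triples.

If $e=0$, take two points that lie in no common triple. They meet six of the eleven triples. Now let $e=1$, so that there are twelve triples. A single heavy point would lie in six otherwise disjoint triples, which requires $13$ points. Two heavy points have degrees $5$ and $4$. By primitivity they share at most two triples, so they meet at least seven.

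Suppose there are three heavy points, each of degree $4$. Primitivity forces the four triples through each to span at least three lines. If the heavy points are not collinear, then each pair lies in at most two triples and at most one pair lies in two. They therefore meet at least $12-4=8$ triples. If they are collinear, then each lies in at least two triples off their common line. Either each lies in at least three such triples, or at least two triples lie on the common line. Again they meet at least eight triples.

As long as the missed triples contain a cycle, add a point of that cycle to the set. Each addition removes at least two missed triples, so the process stops with at most four points. Since the points of a cycle are not collinear, we can avoid choosing four collinear points.
\end{proof}

\begin{prop}\label{prop_dominate}
If $e\leq1$, then $Z$ dominates no variety of positive Kodaira dimension.
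\end{prop}

\begin{proof}
Take $F'$ as in Lemma \ref{lem_forest}. We claim that a general member of $Z$ is determined by the positions of $F'$ and the lines of the triples that meet $F'$. Suppose two general members agree in these data, and let $A$ be the set of points at which they differ. A point of $A$ is light, and at least two of its three lines differ in the two members. A triple whose line differs is disjoint from $F'$ and contains at least two points of $A$. So if $A$ were nonempty, the triples disjoint from $F'$ would contain a cycle. This proves the claim.

Let $Z_0\subseteq Z$ be the locus where $F'$ has the same position as in $z$. The group $G$ acts transitively on the positions taken by $F'$ near $z$. So $Z_0$ is smooth at $z$, and $T_zZ=T_zZ_0+T_z(Gz)$. On $Z_0$, the line of a triple $\tau$ meeting $F'$ varies in a pencil and defines a function $t_\tau$. By the claim and generic smoothness, some of the $t_\tau$ form local coordinates on $Z_0$ at $z$.

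Suppose $f:Z\dashrightarrow R$ is dominant and $\kappa(R)>0$. Then $R$ is not uniruled, so $f$ is constant on $G$-orbits and $df$ is surjective on $T_zZ_0$. Hence some $\dim R$ coordinate directions map to a basis of $T_{f(z)}R$. Fixing the other coordinates gives a subvariety $S$, smooth at $z$, that is generically finite over $R$.

Fixing $t_\tau$ amounts to replacing $[\tau]=0$ by one linear equation on each point of $\tau\smallsetminus F'$. So the equations cutting out $S$ near $z$ still have total degree at most $3$ in each point outside $F'$. Lemma \ref{lem_cubic} gives $\kappa(R)\leq\kappa(S)\leq0$, a contradiction.
\end{proof}

The next proof uses the classical device of composing perspectivities around a polygon. Roy \cite{Roy} recently applied it to the scheme structure of $n_3$-configurations.

\begin{prop}\label{prop_cy}
If $e\leq1$ and $Y$ is not uniruled, then $Y$ is birational to a Calabi--Yau variety.
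\end{prop}

\begin{proof}
Take $F$ as in Proposition \ref{prop_trivial}, and let $k\geq6$ be the number of points outside $F$. Their incidence graph with $T$ has $3k$ edges and at most $k+12$ vertices, so it contains a cycle. Choose a shortest one, with points $x_1,\ldots,x_m$, where $m\geq3$. By minimality, the triples meeting these points are $2m$ distinct triples
\[\{x_i,x_{i+1},a_i\},\qquad\{x_i,b_i,c_i\}\qquad(i\bmod m),\]
where none of $a_i,b_i,c_i$ is on the cycle.

Forget the $x_i$. The remaining $\#T-2m$ brackets have independent differentials, so $Z$ maps into an $(11-m)$-point component $Z'$ with $\dim Z'=\dim Z$. Since $11-m\leq8$, the component $Z'$ is rational.

Let $\ell_i$ be the line through $b_i$ and $c_i$. The point $a_i$ is on neither $\ell_i$ nor $\ell_{i+1}$, because the triples through a light point span distinct lines. So projection from $a_i$ is an isomorphism $\ell_i\to\ell_{i+1}$. The fiber of $\mc I(T)$ over the image of $z$ is identified with the fixed locus of the composite $\ell_1\to\ell_1$.

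If this composite were the identity, then $Z$ would contain a rational curve through $z$ along which a frame is fixed, and $Y$ would be uniruled. So the fiber has at most two points, and $Z\to Z'$ is dominant of degree at most $2$. The degree is not $1$, since then $Y$ would be unirational. Now apply Proposition \ref{prop_trivial} and Lemma \ref{lem_double}.
\end{proof}

For $e=1$, the two propositions say that $Y$ is birational to a K3 surface, to $\PP^2$, or to a genus $1$ curve $\times\,\PP^1$. Together with Lemma \ref{lem_glynn} and Theorem \ref{thm_ten}, this gives
\begin{equation}\label{eq_q}
q\leq1\quad\text{for every $11$-point component of dimension $10$.}
\end{equation}

\subsection{Dimension 1 components}
Now $e=2$ and $\#T=13$. Let $g$ be the geometric genus of $Y$. Let $W$ be the space of $\SL_3$-invariant polynomials of degree $d_i-3$ in each $p_i$, and let $W_Z$ be its quotient by the polynomials that vanish on $Z$.

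The total degree is $6$, so $W$ is spanned by products of two brackets in the heavy points. Counting standard tableaux gives $\dim W=5$ if there are six heavy points, and $\dim W\leq2$ if there are fewer. Let $T_0\subseteq T$ be the set of triples all of whose points are heavy.

\begin{lemma}\label{lem_genus}
If $T_1\subseteq T_0$ consists of pairwise disjoint triples, then
\[g\leq\dim W_Z+\#T_0-\#T_1.\]
\end{lemma}

\begin{proof}
Let $N=\mc I(T_1)$, which has codimension at most $2$ in $(\PP^2)^{11}$. Its multicone in $(\C^3)^{11}$ is a product of determinantal hypersurfaces and an affine space, hence irreducible and normal. So every section on $N$ of a line bundle $\mc O(w_1,\ldots,w_{11})$ is the restriction of a polynomial.

We use the GIT quotient with equal weights; see \cite[Section 4]{Sink}. Since $3\nmid11$, stability and semistability agree. They mean that no four points coincide and no eight are collinear. The unstable locus has codimension $6$ in $(\PP^2)^{11}$, hence at least $4$ in $N$. Stable tuples contain frames, so the stable locus of $N$ is a principal $G$-bundle over a normal projective variety $V_0$. The tuple $z$ is stable: by primitivity, any line containing one of its points misses at least four others.

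For $\tau\in T\smallsetminus T_1$, consider the component of $\{[\tau]=0\}\subset V_0$ through the image of $z$. These divisors are smooth and transverse there. Choose a resolution $V\to V_0$ that is an isomorphism near this point and on which their strict transforms $D_\tau$ form a simple normal crossing divisor $D$. A component $C$ of $\bigcap D_\tau$ is a smooth model of $Y$. We apply Lemma \ref{lem_residue}.

First we bound the space of residues. A section of $K_V+D$ gives a $G$-invariant rational top-degree form on $N$, by pulling back and wedging with an invariant volume form on the orbits. Its poles are at most simple and lie along the brackets of $T\smallsetminus T_1$. By adjunction, it equals
\[\frac{P}{\prod_{\tau\in T\smallsetminus T_1}[\tau]}\ \Res_N\frac{\Omega}{\prod_{\tau\in T_1}[\tau]},\]
where $\Omega$ is the standard form of multidegree $(3,\ldots,3)$ and $P$ is an invariant section on $N$ of multidegree $(d_i-3)_i$. Since $\SL_3$ is reductive, $P$ comes from $W$. The residue on $C$ is zero if $P$ vanishes on $Z$. So the residues span a space of dimension at most $\dim W_Z$.

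Next we bound the irregularities. For $\tau\in T\smallsetminus T_1$, let $S_\tau$ be the surface in Lemma \ref{lem_residue}. Then $S_\tau\times G$ is birational to the $10$-dimensional component $Z_\tau$ of $\mc I(T\smallsetminus\{\tau\})$ through $z$. Thus $q(S_\tau)\leq1$ by \eqref{eq_q}. If $\tau\notin T_0$, then a light point of $\tau$ lies in only two triples of $T\smallsetminus\{\tau\}$, and these span distinct lines. By Lemma \ref{lem_glynn}, $Z_\tau$ is then birational to a $10$-point component of dimension $10$. By Theorem \ref{thm_ten}, it is rational or birational to a K3 surface $\times\,G$, so $q(S_\tau)=0$. Therefore $\sum q(S_\tau)\leq\#T_0-\#T_1$.
\end{proof}

\begin{prop}\label{prop_genus}
If $e=2$, then $g\leq4$.
\end{prop}

\begin{proof}
We apply Lemma \ref{lem_genus}. Unless stated otherwise, $T_1$ consists of one triple when $T_0\neq\varnothing$. Collinearity of $m$ distinct points is a smooth condition of codimension $m-2$. So a line with $m\geq3$ heavy points carries at most $m-2$ triples of $T_0$.

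\emph{Case 1: there are at most five heavy points.} Then $\dim W\leq2$ and $\#T_0\leq3$, so $g\leq4$.

In the remaining cases there are six heavy points $1,\ldots,6$, and $\dim W=5$.

\emph{Case 2: at least four heavy points are collinear.} If five are collinear, then $W_Z=0$ and $\#T_0\leq4$. Otherwise, say exactly $1,2,3,4$ lie on the line. Then $\#T_0\leq3$. The space $W_Z$ is spanned by the products $[ij5][kl6]$ with $\{i,j,k,l\}=\{1,2,3,4\}$. Up to a common factor, these are the multilinear invariants of four points on $\PP^1$, so $\dim W_Z\leq2$. In both situations $g\leq4$.

From now on, no four heavy points are collinear. For $\tau\in T_0$, let $\tau^c$ be the complementary triple of heavy points.

\emph{Case 3: $\tau^c$ is collinear for some $\tau\in T_0$.} Then $T_0\subseteq\{\tau,\tau^c\}$, and we take $T_1=T_0$. The invariant $[\tau][\tau^c]$ vanishes on $Z$, so $g\leq\dim W_Z\leq4$.

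\emph{Case 4: $T_0\neq\varnothing$, and no $\tau^c$ is collinear.} The invariants $[\tau][\tau^c]$ with $\tau\in T_0$ vanish on $Z$ and have independent differentials at $z$. So $\dim W_Z\leq5-\#T_0$, and $g\leq4$.

\emph{Case 5: $T_0=\varnothing$.} The incidence graph of the five light points and the thirteen triples has $18$ vertices and $15$ edges, hence at least three connected components. Each contains a light point, so one contains exactly one light point $x$. After relabeling, the triples through $x$ are $\{x,1,2\}$, $\{x,3,4\}$, $\{x,5,6\}$. Their lines are concurrent, so the nonzero invariant
\[\det(p_1\times p_2,\ p_3\times p_4,\ p_5\times p_6)\in W\]
vanishes on $Z$. Hence $g\leq\dim W_Z\leq4$.
\end{proof}

\begin{example}[a curve of genus $4$]\label{ex_four}
We work in the dual plane, with eleven lines $V_1,V_2,V_3$, $H_1,H_2,H_3$, $L_1,\ldots,L_5$. Require the following thirteen triples to be concurrent:
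\begin{gather*}
V_1V_2V_3,\quad H_1H_2H_3,\quad L_1V_1H_1,\quad L_1V_2H_2,\quad L_1L_2V_3,\quad L_2V_1H_3,\quad L_2L_3H_1,\\
L_3V_2H_3,\quad L_3L_4H_2,\quad L_4V_3H_3,\quad L_4L_5V_1,\quad L_5V_2H_1,\quad L_5V_3H_2.
\end{gather*}
On an open subset of the incidence variety, a unique element of $G$ takes $V_1,V_2,V_3$ to $x=a,0,1$ and $H_1,H_2,H_3$ to $y=c,1,0$. We restrict to the locus where $a,c\notin\{0,1\}$ and $(a+c-1)(a+c-ac)\neq0$.

The line $L_1$ joins $(a,c)$ to $(0,1)$, and $L_2$ joins $(a,0)$ to $L_1\cap V_3=(1,(a+c-1)/a)$. The line $L_5$ joins $(0,c)$ to $(1,1)$, and $L_4$ joins $(1,0)$ to $L_5\cap V_1=(a,a+c-ac)$. Finally, $L_3$ must contain the origin and the points
\[L_2\cap H_1=\Big(\frac{a(a+2c-1-ac)}{a+c-1},\ c\Big),\qquad L_4\cap H_2=\Big(\frac{2a+c-1-ac}{a+c-ac},\ 1\Big).\]
These three points are collinear exactly when
\[\Phi(a,c)=(c-1)^2a^3-(2c^2-2c+1)a^2+c(c^2-2c+2)a-c(c-1)^2\]
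vanishes. This defines a curve $C$ of bidegree $(3,3)$ in $\PP^1\times\PP^1$.

To prove that $C$ is smooth, it suffices to do so modulo $2$. The reduction misses $(0,\infty)$ and $(\infty,0)$, and $a^3c^3\Phi(1/a,1/c)=-\Phi(a,c)$. So we need only consider finite $a$ and $c$. Put $u=c^2+1$. Modulo $2$,
\[\Phi_a=ua^2+c^3,\qquad\Phi_c=c^2a+u,\qquad\Phi+a\Phi_a=a^2+cu.\]
Suppose all three vanish. The second gives $c\neq0$. The first and third give $u^2=c^2$, so $u=c$. Then $a=1/c$ and $a^2=c^2$, so $c=1$. This contradicts $u=c$.

Thus $C$ is smooth of genus $4$, and $C\times G$ is birational to an $11$-point component.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm_eleven}]
The group $G$ is rational. So components on at most $10$ points, and $11$-point components that are not primitive, have type (1)--(3) by Theorem \ref{thm_ten} and Lemma \ref{lem_glynn}.

A primitive $11$-point component has a basis of excess $0\leq e\leq3$. If $e=3$, it is rational. If $e=2$, it has type (1) or (2) by Proposition \ref{prop_genus}. If $e=1$, it has type (1)--(3), as noted before \eqref{eq_q}. If $e=0$, the basis is an $11_3$-configuration, and Propositions \ref{prop_dominate} and \ref{prop_cy} give type (4).

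Genus $4$ occurs by Example \ref{ex_four}. A Calabi--Yau threefold occurs by Theorem \ref{thm_all}, which is proved independently in the next section.
\end{proof}

\section{More points}\label{sec_all}

\subsection{The upper bound}
For primitive components with a basis, the bound follows from \eqref{eq_excess}. But realization schemes can be nonreduced already for $12$ points (an example of Corey and Luber; see \cite{KL}), so another argument is needed. We use ear decompositions of a matroid, a tool familiar from rigidity theory \cite{JJ}.

\begin{prop}\label{prop_upper}
Every $n$-point component $Z$ satisfies $\mrc(Z)\leq\max(0,n-8)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem_glynn} and induction, we may assume that $Z$ is primitive. Take $z$ very general. The MRC quotient is not uniruled \cite{GHS}, so it contracts every unirational subvariety $U$ through $z$. Hence $\mrc(Z)\leq\dim Z-\dim U$. Taking $U=Gz$, we are done if $\dim Z\leq n$.

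Consider collections $L$ of sets of size at least $3$, spanning distinct lines, such that $Z$ is a component of $\mc I(n,L)$. Choose one with $\sum_{\ell\in L}\#\ell$ minimal. Let $\Gamma$ be the incidence graph of the points and the members of $L$, and let $E$ be its edge set. Every vertex has degree at least $3$.

Each edge imposes one equation on $(\PP^2)^n\times(\PP^{2*})^L$. Let $X$ be the scheme these equations define. Near $z$, the lines are determined by the points, so we regard $z$ as a point of $X$, where $X$ has local dimension $\dim Z$. The differentials of the equations at $z$ define a matroid on $E$. For $S\subseteq E$, put
\[\delta(S)=\#\{\text{point vertices of }S\}+2\,\#\{\text{line vertices of }S\}-\rk S.\]
Then $\dim T_zX=n+\delta(E)$.

If the matroid has a circuit, then $X$ is singular at $z$. Otherwise we could delete an edge of that circuit without changing $X$ near $z$. After discarding any member of $L$ left with two points, this would contradict minimality. So $\dim Z\leq n+\delta(E)-1$ whenever there is a circuit.

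A circuit of the matroid is a connected subgraph of $\Gamma$. It has degree at least $3$ at each of its vertices, because two distinct neighbors impose independent conditions on a vertex. We will also use the following count. Suppose an edge set $D$ has degree at least $3$ at each of $a$ given point vertices and $b$ given line vertices, and has $j$ edge ends at other vertices. Counting ends at points once and ends at lines twice gives $3\,\#D\geq3a+6b+j$, that is,
\begin{equation}\label{eq_count}
a+2b-\#D\leq-j/3.
\end{equation}

Let $U_1,U_2,\ldots$ be the connected components of the subgraph formed by all circuits. We claim that $\delta(U_k)\leq1$. A single circuit has $\delta\leq1$ by \eqref{eq_count}. Suppose $S\subsetneq U_k$ is a nonempty union of circuits. Choose an edge of $U_k\smallsetminus S$ that shares a vertex with $S$. It is not a coloop, so it lies in a circuit $D$ of the contraction by $S$. We have $D=C\smallsetminus S$ for a circuit $C\subseteq U_k$, and $\rk(S\cup D)=\rk S+\#D-1$. Apply \eqref{eq_count} to the new vertices, with $j\geq1$. It gives $\delta(S\cup D)-\delta(S)\leq2/3$, so $\delta$ does not increase. Repeating this proves the claim.

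The edges outside the $U_k$ are coloops. Let $j_k$ be the number of their ends at vertices of $U_k$, and let $s$ be the number of indices with $j_k\leq2$. Applying \eqref{eq_count} to the set of coloops gives
\[\delta(E)\leq\sum_k(1-j_k/3)\leq s.\]
If $s\leq1$, it follows that $\dim Z\leq n$.

Suppose $s\geq2$, and say $j_1,\ldots,j_s\leq2$. Then $\dim Z\leq n+s-1$. For $2\leq k\leq s$, let $G_k\subseteq G$ be the connected stabilizer of the vertices of $U_k$ that meet coloops. It has dimension at least $4$. Moving only the vertices of $U_k$ by $G_k$ preserves all incidences. Combining these motions with the action of $G$ gives a map $G\times G_2\times\dots\times G_s\to Z$ whose image contains $z$. It is injective, since each $U_k$ contains a frame. Therefore
\[\mrc(Z)\leq(n+s-1)-8-4(s-1)\leq n-8.\qedhere\]
\end{proof}

\subsection{Steps and caps}
A \emph{flag} is a pair $F=(a,A)$ consisting of a point $a$ on a line $A$. A unique element of $G$ takes a general triple of flags $F_i=(a_i,A_i)$ to the position
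\begin{equation}\label{eq_normal}
A_i=\{x_i=0\},\qquad a_1=[0:1:t],\quad a_2=[1:0:1],\quad a_3=[1:1:0].
\end{equation}
Here $t$ is the usual \emph{triple ratio},
\[t=\frac{A_1(a_2)A_2(a_3)A_3(a_1)}{A_2(a_1)A_3(a_2)A_1(a_3)}.\]
We describe three ways to enlarge such a triple, and the moduli of each.

\subsubsection{Steps}
Add flags $F_1'=(a_1',A_1')$ and $F_2'=(a_2',A_2')$ with
\[a_1\in A_1',\qquad a_1'\in A_2,\qquad a_2\in A_2',\qquad a_2'\in A_1.\]
This adds two points and produces a new triple $(F_1',F_2',F_3)$, with triple ratio $t'$.

The points $a_1,a_1',a_2,a_2'$ form a quadrilateral with sides $A_1',A_2,A_2',A_1$. Fix its vertices at $[1:0:0]$, $[0:1:1]$, $[0:1:0]$, $[1:0:1]$. The moduli of a step are then the positions of $F_3$. Write $a_3=[x:y:1]$ and $A_3=[\alpha:\beta:-1]$, with $\alpha x+\beta y=1$. Put $\lambda=\alpha x$ and $\mu=\beta y=1-\lambda$. Then
\[t=\frac{\lambda}{\mu},\qquad t'=\frac{(x-1)(\beta-1)}{(y-1)(\alpha-1)}.\]
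In particular, the moduli space of a step has function field $\C(t,x,y)$.

On the flag variety, let $\Omega=dx\wedge dy\wedge d\alpha/y$ be the standard form of bidegree $(2,2)$. Let
\[\Delta=xy(x-1)(y-1)\,\alpha\beta(\alpha-1)(\beta-1).\]
This is the product of the four sides evaluated at $a_3$ and of $A_3$ evaluated at the four vertices, so it has bidegree $(4,4)$. Put $\theta=\Omega/\sqrt\Delta$. Substitution gives
\[\theta=\pm\frac{dt}{t}\wedge\eta,\qquad\eta=\sqrt{\lambda\mu}\ \frac{dx}{\sqrt{x(x-1)(x-\lambda)}}\wedge\frac{dy}{\sqrt{y(y-1)(y-\mu)}}.\]
Since $\Delta/(tt')$ is a square, $\eta$ is a rational form multiplied by $\sqrt{tt'}$.

\subsubsection{Short caps}
Take a step, add a line through $a_1',a_2',a_3$, and add a point on $A_1',A_2',A_3$. This adds three points in all. The new conditions are $x+y=1$ and $\alpha+\beta=1$. They define a smooth curve, on which
\[\alpha=\frac{x}{x-y},\qquad\beta=\frac{-y}{x-y},\qquad t=-\Big(\frac xy\Big)^2.\]
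So the moduli space of a short cap has function field $\C(\sqrt{-t})$.

\subsubsection{Long caps}
This is Grassmann's construction of a cubic. Add a point $b$, the three lines $B_i=\overline{ba_i}$, the three points $b_i=B_i\cap A_{i+1}$, and a line through $b_1,b_2,b_3$. This adds four points. In the coordinates \eqref{eq_normal}, with $b=[x_1:x_2:x_3]$, we have
\[b_1=[x_1:0:x_3-tx_2],\quad b_2=[x_1-x_3:x_2:0],\quad b_3=[0:x_2-x_1:x_3].\]
These are collinear when the product of $tx_2/x_3-1$, $x_3/x_1-1$, and $x_1/x_2-1$ equals $1$. Writing these three quantities as $v_1/v_2$, $v_2/v_3$, $v_3/v_1$ identifies the moduli space birationally with the rational surface swept out by the pencil
\[E_t:\quad(v_1+v_2)(v_2+v_3)(v_3+v_1)-t\,v_1v_2v_3=0.\]
This is one of Beauville's semistable pencils \cite{Bea}. Its singular members occur at $t=0,-1,8,\infty$ and have only nodes. Let $\xi_t$ be the Poincar\'e residue form on $E_t$ given by this equation.

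\subsection{Calabi--Yau varieties of every dimension}
For a top-degree form $\omega=f\,dz_1\wedge\dots\wedge dz_d$, possibly defined only up to sign, let $|\omega|^2$ be $|f|^2$ times Lebesgue measure. Let $dm=|dt/t|^2$. For a nonnegative function $\varphi$ of $t$, define
\[(\mc K\varphi)(t)=\int_{(x,y)\in\C^2}\varphi(t')\,|\eta|^2.\]
Let $\mc L$ be the set of nonnegative functions that lie in $L^s(m)$ for all $1\leq s<\infty$.

\begin{lemma}\label{lem_integral}
The functions $u=\mc K1$ and $\psi(t)=|t|\int_{E_t}|\xi_t|^2$ belong to $\mc L$. Moreover, $\mc K$ maps $\mc L$ into $\mc L$.
\end{lemma}

\begin{proof}
We have $u=|\lambda\mu|\,J(\lambda)J(\mu)$, where $J(\lambda)=\int_\C|x(x-1)(x-\lambda)|^{-1}|dx|^2$. The function $J$ is locally bounded away from $0,1$ and grows logarithmically at those points. It is $O(|\lambda|^{-1}\log|\lambda|)$ at infinity. Similarly, $\int_{E_t}|\xi_t|^2$ grows logarithmically at $0,-1,8$ and is $O(|t|^{-2}\log|t|)$ at infinity, since the singular members are nodal. So $u$ and $\psi$ are $O(|t|^{1/2})$ at $0$ and $O(|t|^{-1/2})$ at infinity. Elsewhere they have finitely many singularities, each bounded by the square of a logarithm. Thus both lie in $\mc L$.

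The projective transformation of order $4$ that rotates the quadrilateral of a step takes $(F_1,F_2)$ to $(F_1',F_2')$. It therefore pulls $t'$ back to $t$. It multiplies $\Omega^2/\Delta$ by a constant, necessarily a root of unity, so it preserves $|\theta|^2$. Hence both $t$ and $t'$ push $|\theta|^2$ forward to $u\,dm$.

Let $\varphi\in\mc L$ and $s\geq1$. H\"older's inequality gives $(\mc K\varphi)^s\leq u^{s-1}\mc K(\varphi^s)$. By the Cauchy--Schwarz inequality,
\[\int(\mc K\varphi)^s\,dm\leq\int u(t)^{s-1}\varphi(t')^s\,|\theta|^2\leq\Big(\int u^{2s-1}\,dm\Big)^{1/2}\Big(\int\varphi^{2s}u\,dm\Big)^{1/2}<\infty.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_all}]
The bound is Proposition \ref{prop_upper}. For the construction, start with a triple of flags and attach a cap to it. From the same triple, take $k$ successive steps, and attach a short cap to the last triple. If $n$ is odd, the first cap is short and $n=9+2k$ with $k\geq1$. If $n$ is even, the first cap is long and $n=10+2k$ with $k\geq0$. The result has $n$ points and $n$ lines, each with exactly three prescribed incidences. Let $T$ be the resulting set of triples of points, and let $t_0,\ldots,t_k$ be the successive triple ratios.

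When every step and cap is general in its moduli space, each line contains two distinct points and is determined by them. So an open subscheme of $\mc I(T)$ is the product of $G$ with a fiber product, over the $t_j$-lines, of dense open subsets of these moduli spaces. We choose the open subsets to be smooth over the $t_j$-lines. The fiber product is then nonempty and smooth of dimension $n-8$. Let $Y$ be one of its components, and let $Z$ be the corresponding component of $\mc I(T)$. Before the last cap is attached, the fiber product is rational. The field $\C(Y)$ is obtained from its function field by adjoining $\sqrt{-t_k}$.

Let $\eta_j$ be the form $\eta$ of the $j$-th step. Put $\gamma=1$ if the first cap is short, and $\gamma=\sqrt{-t_0}\,\xi_{t_0}$ if it is long. Consider
\[\omega=\frac{dt_0}{t_0}\wedge\gamma\wedge\eta_1\wedge\dots\wedge\eta_k.\]
The product of the $\eta_j$ is a rational form multiplied by $\sqrt{-t_0}\sqrt{-t_k}$. The second root lies in $\C(Y)$. The first either lies in $\C(Y)$ or combines with the root in $\gamma$. So $\omega$ is a nonzero rational top-degree form on $Y$. By Tonelli's theorem,
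\[\int_Y|\omega|^2\leq4\int\mc K^k1\,dm\quad(n\text{ odd}),\qquad\int_Y|\omega|^2\leq2\int\psi\cdot\mc K^k1\,dm\quad(n\text{ even}).\]
Both integrals are finite by Lemma \ref{lem_integral}; for odd $n$ this uses $k\geq1$.

A square-integrable rational top-degree form has no poles on a smooth projective model. So $Y$ is not uniruled. In particular it is not rational, and it is therefore birational to a double cover of a rational variety. After fixing a frame, Lemmas \ref{lem_cubic} and \ref{lem_double} show that $Y$ is birational to a Calabi--Yau variety.

Finally, $\mrc(Z)=n-8$, so $Z$ is primitive by Lemma \ref{lem_glynn} and Proposition \ref{prop_upper}. The set $T$ is a basis of excess $0$, and hence an $n_3$-configuration.
\end{proof}

\begin{rmk}
There is a converse for components that have a basis. If $n\geq10$ and such a component has $\mrc(Z)=n-8$, then it is primitive, has excess $0$, and has a moduli variety that is not uniruled. So it comes from an $n_3$-configuration. By Proposition \ref{prop_trivial}, its moduli variety has a model with canonical singularities and trivial canonical class.
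\end{rmk}

\section{Questions for future research}\label{sec_q}

\begin{question}[uniruled threefolds]
Which $11_3$-configurations give uniruled threefolds, and are these threefolds rational? By Proposition \ref{prop_dominate}, the MRC quotient of such a threefold is a point, a genus $1$ curve, or a surface of Kodaira dimension $0$. Rationality would remove the words ``or uniruled'' from Theorem \ref{thm_eleven}.
\end{question}

\begin{question}[general type]
Theorem \ref{thm_eleven} shows that a surface of general type requires at least $12$ points. Do $12$ suffice? How does the largest genus of a curve obtained from $n$ points grow with $n$?
\end{question}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem_cubic}]
We may assume that $d=\dim Y>0$. Let $M=(\PP^2)^m$ and $c=\codim Y$. After discarding equations, we may assume that there are exactly $c$ of them, with independent differentials at a general point of $Y$. Let $\mc N$ be $\omega_M$ twisted by the sum of their multidegrees. By hypothesis, $\mc N^{-1}$ is globally generated.

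The Koszul complex of the equations maps to $\mc O_Y$. Dualizing this map and taking the $c$-th cohomology gives
\[\omega_Y=\mc{E}xt^c(\mc O_Y,\omega_M)\longrightarrow\mc N|_X\longrightarrow\mc N|_Y.\]
The composite is an isomorphism at the generic point of $Y$, where the Koszul complex is a resolution. Let $\nu:Y'\to Y$ be the normalization, and compose with the trace $\nu_*\omega_{Y'}\to\omega_Y$. Since the sheaves $\omega_{Y'}$ and $\nu^*\mc N$ are torsion-free, we obtain a nonzero $\mc O_{Y'}$-linear map $\omega_{Y'}\to\nu^*\mc N$. Hence $-K_{Y'}$ is linearly equivalent to an effective divisor.

Let $\pi:\tilde Y\to Y'$ be a resolution. Then $K_{\tilde Y}\sim E-D$, where $E$ and $D$ are effective and $E$ is exceptional. If $D=0$, then $K_{Y'}\sim0$ and $Y'$ has canonical singularities.

Suppose that $D\neq0$ and that $K_{\tilde Y}$ is pseudo-effective. Choose ample divisors $H$ on $Y'$ and $A$ on $\tilde Y$. For every integer $r>0$, the divisor $rK_{\tilde Y}+\pi^*H$ is big. Adding an effective exceptional divisor to a multiple of $\pi^*H$ creates no new sections. We may take $E$ and $D$ without common components, and it follows that a multiple of $\pi^*H-rD$ is effective. Thus $r\,D\cdot A^{d-1}\leq\pi^*H\cdot A^{d-1}$ for all $r$, which is impossible. So if $D\neq0$, then $K_{\tilde Y}$ is not pseudo-effective. A smooth projective variety with this property is uniruled \cite{BDPP}.
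\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_double}]
Let $\tilde Y$ be a resolution of $Y$, and let $d=\dim Y$. The algebra of holomorphic forms on $\tilde Y\times\PP^N$ equals that on $\tilde Y$, and the covering involution acts on it. An invariant form of positive degree descends to a holomorphic form on a smooth projective rational variety, so it vanishes. Thus the involution acts by $-1$ in every positive degree. The product of two forms of positive degree is then both invariant and anti-invariant, hence zero.

Canonical singularities are rational, so $Y$ is Cohen--Macaulay and $H^*(Y,\mc O_Y)=H^*(\tilde Y,\mc O_{\tilde Y})$. By Hodge symmetry, the product $H^i(Y,\mc O_Y)\times H^{d-i}(Y,\mc O_Y)\to H^d(Y,\mc O_Y)$ vanishes for $0<i<d$. By Serre duality and $K_Y\sim0$, this pairing is perfect. So $H^i(Y,\mc O_Y)=0$ in that range.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_residue}]
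Let $D^{(j)}$ be the disjoint union of the $j$-fold intersections of the $D_i$. The weight spectral sequence of $V\smallsetminus D$ degenerates at $E_2$ \cite[Section 3.2]{Del}, and $D^{(c+1)}$ is empty. So the residue maps $H^{c+1}(V\smallsetminus D)$ onto the kernel of the Gysin map
\[H^1(D^{(c)})(-c)\longrightarrow H^3(D^{(c-1)})(1-c).\]
Morphisms of mixed Hodge structures are strict. Therefore $F^{c+1}H^{c+1}(V\smallsetminus D)=H^0(V,K_V+D)$ maps onto the holomorphic $1$-forms in this kernel. A holomorphic form on $C$, extended by zero to $D^{(c)}$, has Gysin image in $\bigoplus_iH^{2,1}(S_i)$. This space has dimension $\sum_iq(S_i)$.
\end{proof}

\end{document}
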